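\documentclass[a4paper,11pt]{amsart}
\usepackage[text={440pt,660pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ab}{\bar{\mathbf a}}
\newcommand{\Ceff}{\mathsf C}
\newcommand{\cC}{\mathscr C}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Capa}{Cap}

\title[A short proof of the diffusivity exponent]{A short proof of the diffusivity exponent for slightly supercritical percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
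Gu, Hutchcroft and Li recently showed that random walk on the infinite cluster of Bernoulli percolation on $\Z^d$ has diffusivity
\[
\sigma^2(p)\asymp(p-p_c)^2,
\]
provided that $d\ge9$ and the critical two-point function has mean-field asymptotics. We give a short proof, which works for every $d>6$ and needs the two-point function only up to constants. The main step is a lower bound of order $(p-p_c)^{5/2}$ on the surface tension, obtained by following the Newtonian capacity of a growing cluster. Their estimates on the time constant and on slab thresholds follow as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Diffusion near the critical point}
Consider nearest-neighbour Bernoulli bond percolation $\omega$ on $\Z^d$, with law $\P_p$ and critical parameter $p_c$. For $p>p_c$, let $(X_t)$ be the walk on the infinite cluster that jumps across each open edge at rate one. For almost every $\omega$, the process $N^{-1/2}X_{Nt}$ converges in law to $\sigma(p)$ times a standard Brownian motion, where $\sigma(p)>0$ is deterministic \cite{SS,BB,MP}. At $p_c$, by contrast, the walk on a large high-dimensional cluster is subdiffusive \cite{KN09}, so one expects $\sigma(p)$ to vanish as $p\downarrow p_c$.

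Biskup \cite[Problem 4.21]{Bis} conjectured that $\sigma^2(p)$ has order $(p-p_c)^2$ when $d>6$. Gu, Hutchcroft and Li \cite[Theorem 1.1]{GHL} proved this for $d\ge9$, assuming that $\P_{p_c}(0\lr x)\sim A\|x\|_2^{2-d}$. That assumption is known for $d\ge11$ \cite{Hara,FH}. We use only its consequence
\begin{equation}\label{T}\tag{T}
\tau(x,y):=\P_{p_c}(x\lr y)\asymp\br{x-y}^{2-d},\qquad \br x:=\max\{1,\|x\|_\infty\}.
\end{equation}

\begin{theorem}\label{thm.main}
Let $d>6$ and assume \eqref{T}. There are constants $0<c<C<\infty$ such that
\[
c(p-p_c)^2\le\sigma^2(p)\le C(p-p_c)^2\qquad\text{for all }p\in(p_c,1].
\]
\end{theorem}

This contains the theorem of \cite{GHL}. It also covers $d=7,8$, an extension that those authors announce for a later version. No result of \cite{GHL} is used below.

\subsection{Surface tension, the time constant and slab thresholds}
Let
\[
R_{h,L}=\{0,\dots,h\}\times\{1,\dots,L\}^{d-1}.
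\]
A \emph{crossing} of this box is an open path inside it from its bottom $\{x_1=0\}$ to its top $\{x_1=h\}$. The lower bound in Theorem~\ref{thm.main} comes from the following estimate on the surface tension.

\begin{theorem}\label{thm.tension}
Let $d>6$ and assume \eqref{T}. There are $c,C>0$ such that, for all $p\in(p_c,1]$, $L\ge C(p-p_c)^{-1/2}$ and $1\le h\le L$,
\[
\P_p(R_{h,L}\text{ has no crossing})\le\exp\big(-c(p-p_c)^{5/2}L^{d-1}\big).
\]
\end{theorem}

The same arguments recover the other two theorems of \cite{GHL}. Here $\mu(p)$ is the time constant of the graph distance on the infinite cluster, in a coordinate direction.

\begin{theorem}\label{thm.other}
Let $d>6$ and assume \eqref{T}. Then $\mu(p)\asymp(p-p_c)^{-1/2}$ for $p\in(p_c,1]$, and for $k\ge1$,
\[
k^{-2}\lesssim p_c(\Z^{d-1}\times\{0,\dots,k\})-p_c\le p_c(\Z^2\times\{0,\dots,k\}^{d-2})-p_c\lesssim k^{-2}.
\]
\end{theorem}

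\subsection{Homogenization and earlier methods}
Write $\eps=p-p_c$ and $\theta(p)=\P_p(0\lr\infty)$. The homogenized conductivity is $\ab(p)=\theta(p)\sigma^2(p)/2$. Since $\theta(p)\asymp\eps$, the goal is $\ab(p)\asymp\eps^3$, as it is in \cite{GHL}.

In \cite{GHL} the upper bound comes from a differential inequality for the conductivity, together with one-arm estimates in inhomogeneous slabs. The lower bound follows individual spanning clusters from box to box. It uses the super-Brownian scaling limit, regular boundary points, variance estimates for pivotal edges, and the random paths of \cite{BPP}. None of these steps appears here. We keep the idea, from \cite{GHL}, of sprinkling on top of the critical configuration at a large multiple of the correlation length $\eps^{-1/2}$. Lemma~\ref{lem.distance} below is the argument used there to bound $\mu(p)$ from below.

Several other ideas are borrowed.
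\begin{itemize}
\item Bounding the conductivity through disjoint crossings and the density of the backbone goes back to Grimmett and Kesten \cite{GK} and to Chayes and Chayes \cite{CC}. Turning a small probability of disconnection into many disjoint crossings is due to Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{ACCFR}.
\item Our exploration is a dynamic renormalization in the sense of Grimmett and Marstrand \cite{GM}, with sets of large capacity in place of their seeds. See \cite{DERST} for a recent approach to their theorem, without near-critical rates.
\item The last-exit inequality \eqref{eq.lastexit} is of the type used in \cite[Lemma 2.1]{Hut} and in \cite{GHL}. A version with equilibrium measures appears in the proof of \cite[Lemma 5.1]{MSF}.
\item Mart\'{\i}nez-Arevalo \cite{MA} bounds the probability that a set is disconnected from infinity in terms of the $p$-capacity of \cite{ASS}. He combines this with an exploration that accumulates capacity to find the slightly supercritical one-arm probability. For a box of side $L$, his disconnection bound has an exponent of order $L^{d-4}$, whereas we need surface order.
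\end{itemize}
To our knowledge, the new steps are the growth estimate of Proposition~\ref{prop.growth}, the resulting Theorem~\ref{thm.tension}, and the routing through subcritical clusters in Section~\ref{sec.flow}.

\subsection{Outline of proof}
\hfill

\textbf{A. Upper bound.} Current flows only on the backbone, whose density is at most of order $\theta^2$ by the BK inequality. Every crossing is longer than the height of the box by a factor of order at least $\eps^{-1/2}$. The Cauchy--Schwarz inequality then gives $\ab\lesssim\theta^2\eps$.

\textbf{B. Growth of capacity.} Call a box of side $n$ full if the explored set has capacity of order $n^{d-2}$ inside it. We show that, whatever the shape of the explored set, sprinkling makes its capacity in a box next to a full box increase by amounts of order $n^4$ at a rate of order $n^{d-4}$. A sprinkling of intensity $\lambda n^{-2}$, with $\lambda$ large, therefore fills that box except with probability $\exp(-4n^{d-6})$. A Peierls argument gives Theorem~\ref{thm.tension}.

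\textbf{C. From crossings to conductance.} Contract the clusters of $(p_c-\eps)$-percolation. Theorem~\ref{thm.tension} provides at least $c\eps^{5/2}$ edge-disjoint crossings per unit area in the contracted graph. They may share edges inside contracted clusters, but the BK inequality shows that they can be routed with mean-square congestion $O(\theta^2)$ per edge. Hence $\ab\gtrsim\eps^5/\theta^2$.

\subsection{Notations}
Throughout, $d>6$ and \eqref{T} holds. The constants $c,C$ and those implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $d$. We write $|x|=\|x\|_\infty$ and $B_k=[-k,k]^d\cap\Z^d$. The probability $\pi_k=\P_p(0\lr\partial B_k)$ decreases to $\theta(p)$ as $k\to\infty$. The graph distance in $\omega$ is $d_\omega$. For a function $v$ and an edge $e=\{x,y\}$, put $|\nabla v(e)|=|v(x)-v(y)|$. We identify a configuration with its set of open edges.

\section{Percolation background}

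\subsection{Basic estimates}
Besides the Harris and BK inequalities \cite{Gri}, we use three published estimates, all valid when $d>6$ and \eqref{T} holds. First, \eqref{T} implies the triangle condition, so by Barsky and Aizenman \cite{BA},
\begin{equation}\label{eq.theta}
\theta(p)\asymp p-p_c,\qquad p\in(p_c,1].
\end{equation}
Second, by Hutchcroft, Michta and Slade \cite[Theorem 1.1]{HMS},
\begin{equation}\label{eq.sub}
\P_{p_c-\eps}(x\lr y)\lesssim\br{x-y}^{2-d}e^{-c\sqrt\eps\,|x-y|},\qquad 0<\eps<p_c.
\end{equation}
Summing over $y$ gives $\chi(p_c-\eps):=\sum_y\P_{p_c-\eps}(0\lr y)\lesssim1/\eps$. Third, by Chatterjee and Hanson \cite[Theorem 2]{CH},
\begin{equation}\label{eq.box}
\P_{p_c}(x\lr z\text{ in }B_{4n})\gtrsim\br{x-z}^{2-d},\qquad x,z\in B_{2n}.
\end{equation}
(They also assume the critical volume tail of order $k^{-1/2}$, which follows from the triangle condition \cite{BA}.)

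We also need the elementary convolution bounds
\begin{equation}\label{eq.conv}
\sum_w\br{x-w}^{2-d}\br{w-z}^{2-d}\lesssim\br{x-z}^{4-d},\qquad
\sum_w\br{x-w}^{6-2d}\br{w-z}^{2-d}\lesssim\br{x-z}^{2-d}.
\end{equation}
The second holds because $2d-6>d$.

\subsection{Capacity}
Let $G(x,y)\asymp\br{x-y}^{2-d}$ be the Green function of simple random walk, and write $G\nu(x)=\sum_yG(x,y)\nu(y)$. A finite set $A$ carries an equilibrium measure $\nu_A$, which satisfies $G\nu_A\le1$ everywhere and $G\nu_A=1$ on $A$. Its total mass $\Capa(A)$ is increasing in $A$, and is of order $n^{d-2}$ for a cube of side $n$; see \cite[Chapter 6]{LL}. Since $G$ is positive definite,
\begin{equation}\label{eq.cap}
\Capa(A)=\max\Big\{2\nu(A)-\sum_x\nu(x)G\nu(x):\ \nu\text{ a measure on }A\Big\},
\end{equation}
and the maximum is attained at $\nu_A$.

\section{Recap of homogenization}

Let $T_x\omega=\omega(\cdot+x)$. For bounded measurable $f$, put $v_f(x)=x_1+f(T_x\omega)$. The classical variational formula for the diffusivity \cite{DFGW,Bis} states that, for every $p>p_c$,
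\[
\sigma^2(p)=\inf_f\E_p\Big[\sum_{e\ni0}\omega(e)|\nabla v_f(e)|^2\ \Big|\ 0\lr\infty\Big].
\]
Finite clusters can be made to contribute arbitrarily little to the unconditioned expectation: choose $f$ so that $v_f$ is constant on each cluster of size at most $k$ and equals $x_1$ on the other finite clusters, then let $k\to\infty$. By stationarity, therefore,
\begin{equation}\label{eq.einstein}
\frac{\theta(p)\sigma^2(p)}2=\ab(p):=\inf_f\mathcal Q(f),\qquad
\mathcal Q(f):=\E_p\sum_{i=1}^d\omega(\{0,e_i\})\,|v_f(e_i)-v_f(0)|^2.
\end{equation}

Except in Section~\ref{sec.renorm}, we take $L=h^3$ and $R=R_{h,L}$. Limits as $h\to\infty$ are always taken with $p$ fixed. The conductance of $R$ is
\[
\Ceff=\min\Big\{\sum_{e\subset R}\omega(e)|\nabla v(e)|^2:\ v=0\text{ on the bottom},\ v=1\text{ on the top}\Big\}.
\]
The next lemma is standard (compare \cite{Fag}), and we include its proof.

\begin{lemma}\label{lem.homog}
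We have $\ab(p)=\lim_{h\to\infty}hL^{1-d}\,\E_p\Ceff$. In particular, $\ab$ is nondecreasing.
\end{lemma}

\begin{proof}
If $|f|\le M$, then $(v_f-M)/(h-2M)$, truncated to $[0,1]$, is admissible for $\Ceff$. So $\E_p\Ceff\le(h-2M)^{-2}(h+1)L^{d-1}\mathcal Q(f)$, and the limit superior is at most $\ab(p)$.

Conversely, let $u(\cdot\,;\omega):R\to[0,1]$ be a minimiser for $\Ceff$. Let $P$ be $R$ without its top, and tile $\Z^d$ periodically by translates of $P$. On the tile $z+P$ set $w(z+x)=z_1+h\,u(x;T_z\omega)$. This formula remains true when $x$ is in the top of $R$. At most $dhL^{d-2}$ edges $\{x,x+e_i\}$ leave a tile sideways, and each has $|\nabla w|\le h$. The expected energy of $w$ per tile is thus at most $h^2\E_p\Ceff+dh^3L^{d-2}$. The average of $w$ over the $|P|=hL^{d-1}$ possible positions of the tiling is a function $v_f$ with $|f|\le h$. By convexity, $\mathcal Q(f)\le hL^{1-d}\E_p\Ceff+dh^2/L$, and $h^2/L\to0$.
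\end{proof}

\section{Upper bound: The backbone and the length of crossings}

Let $D$ be the length of a shortest crossing of $R$, with $D=\infty$ if there is none.

\begin{lemma}\label{lem.backbone}
Let $p>p_c$ and $\ell>0$. If $\P_p(D\le\ell h)$ decays exponentially in $h$, then $\ab(p)\le d\,\theta(p)^2/\ell^2$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of edges lying on a self-avoiding crossing. The current $I$ under unit voltage has both strength and energy equal to $\Ceff$. It is acyclic, so it is a positive combination of self-avoiding crossings, each following the direction of $I$, with total weight $\Ceff$. If $D<\infty$, it follows that
\[
D\,\Ceff\le\sum_{e\in\mathcal B}|I(e)|\le(|\mathcal B|\,\Ceff)^{1/2}.
\]
Hence $\Ceff\le|\mathcal B|/D^2$ in all cases. Since $\Ceff\le d|R|$, we get $\E_p\Ceff\le\E_p|\mathcal B|/(\ell h)^2+o(1)$. By the BK inequality, an edge at distance more than $k$ from the top and bottom lies in $\mathcal B$ with probability at most $\pi_k^2$. So $\limsup_h\E_p|\mathcal B|/(hL^{d-1})\le d\,\pi_k^2$ for each $k$. Let $k\to\infty$ and apply Lemma~\ref{lem.homog}.
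\end{proof}

\begin{lemma}\label{lem.distance}
There is $c_0>0$ such that, for $p=p_c+\eps$ with $0<\eps\le p_c/2$ and all $x,y$,
\[
\P_p\big(d_\omega(x,y)\le c_0\eps^{-1/2}|x-y|\big)\lesssim e^{-c\sqrt\eps\,|x-y|}.
\]
\end{lemma}

\begin{proof}
Keep each open edge independently with probability $(p_c-\eps)/(p_c+\eps)\ge e^{-4\eps/p_c}$. The result is $(p_c-\eps)$-percolation, and a given open path of length at most $j$ survives with probability at least $e^{-4\eps j/p_c}$. Hence
\[
\P_p(d_\omega(x,y)\le j)\le e^{4\eps j/p_c}\,\P_{p_c-\eps}(x\lr y).
\]
Apply \eqref{eq.sub} with $j=c_0\eps^{-1/2}|x-y|$ and $c_0$ small.
\end{proof}

\begin{prop}\label{prop.upper}
For $p\in(p_c,1]$ we have $\ab(p)\lesssim(p-p_c)^3$.
\end{prop}

\begin{proof}
If $\eps\le p_c/2$, sum Lemma~\ref{lem.distance} over the $L^{2d-2}$ possible pairs of endpoints of a crossing. This shows that Lemma~\ref{lem.backbone} applies with $\ell=c_0\eps^{-1/2}$, and \eqref{eq.theta} concludes. For larger $\eps$, use $\ab(p)\le\mathcal Q(0)\le1$.
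\end{proof}

\section{Lower bound I: Growth of capacity}

In this section percolation is critical. Fix an integer $n\ge1$; no constant will depend on it. To each \emph{site} $u\in\Z^d$ attach the boxes
\[
Q_u=nu+\{0,\dots,n-1\}^d,\qquad\Lambda_u=nu+B_{4n}.
\]
Choose $\delta=\delta(d)\in(0,1)$ so small that
\begin{equation}\label{eq.delta}
\Capa(Q_0)\ge\delta n^{d-2}\qquad\text{and}\qquad\delta n^{d-2}\max_y\sum_{x\in Q_0}G(x,y)\le\frac{n^d}4.
\end{equation}
This is possible because the last sum is $O(n^2)$.

\begin{definition}
Given $A\subset\Z^d$, the site $u$ is \emph{full} if $\Capa(A\cap Q_u)\ge\delta n^{d-2}$.
\end{definition}

Fix $A$ and $u$, and let $e=(a,b)$ be an oriented edge of $\Lambda_u$. If $a\in A$ and $b\notin A$, let $S_e$ be the cluster of $b$ for critical percolation on $\Lambda_u\setminus A$. Otherwise let $S_e=\emptyset$. The capacity gained by attaching this cluster to $A$ is
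\[
\Delta_e=\Capa\big((A\cup S_e)\cap Q_u\big)-\Capa(A\cap Q_u)\ge0.
\]

\begin{prop}\label{prop.growth}
There is $c_1>0$ such that, for every $A\subset\Z^d$ and every site $u$ that is not full but has a full neighbour,
\[
\sum_{e}\E\min\{\Delta_e/n^4,1\}\ge c_1n^{d-4},
\]
where the sum is over the oriented edges of $\Lambda_u$.
\end{prop}

We will count a point $x$ of a cluster $S$ only when
\[
U(x,S):=\sum_{y\in S}\big(G(x,y)+n^{-4}\big)
\]
is bounded. This one condition controls both the volume of $S$ and its energy near $x$. It is also preserved when $S$ shrinks, so it is enough to check it in the absence of $A$.

\begin{lemma}\label{lem.sparse}
Let $\cC_x$ be the cluster of $x$ for critical percolation on $B_{4n}$. There is $K=K(d)$ such that
\[
\P\big(z\in\cC_x,\ U(x,\cC_x)\le K\big)\gtrsim n^{2-d}\qquad\text{for all }x,z\in B_{2n}.
\]
\end{lemma}

\begin{proof}
The tree-graph inequality \cite{AN} gives $\P(y,z\in\cC_x)\le\sum_w\tau(x,w)\tau(w,y)\tau(w,z)$. By \eqref{T} and \eqref{eq.conv},
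\[
\sum_{y\in B_{4n}}\tau(w,y)\big(G(x,y)+n^{-4}\big)\lesssim\br{x-w}^{4-d}+n^{-2}.
\]
Using \eqref{eq.conv} again, and then $|x-z|\le4n$,
\begin{align*}
\E\big[U(x,\cC_x)\one_{z\in\cC_x}\big]
&\lesssim\sum_w\big(\br{x-w}^{6-2d}+n^{-2}\br{x-w}^{2-d}\big)\br{w-z}^{2-d}\\
&\lesssim\br{x-z}^{2-d}+n^{-2}\br{x-z}^{4-d}\lesssim\br{x-z}^{2-d}.
\end{align*}
By \eqref{eq.box} and Markov's inequality, the probability in the statement is at least $(c-C/K)\br{x-z}^{2-d}$. Take $K=2C/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.growth}]
We may assume that $u=0$. Write $Q=Q_0$ and $\Lambda=\Lambda_0$, and let $Q'$ be the box of a full neighbour, so that $Q,Q'\subset B_{2n}$. Let $\nu$ and $\nu'$ be the equilibrium measures of $A\cap Q$ and $A\cap Q'$. Put
\[
W=\{x\in Q:G\nu(x)\le1/2\}.
\]
The set $W$ is disjoint from $A$. Since $u$ is not full, \eqref{eq.delta} gives $\sum_{x\in Q}G\nu(x)\le n^d/4$, and therefore $|W|\ge n^d/2$.

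\smallskip
\textit{Step 1: from capacity to volume.} Let $S_e^*=\{x\in S_e\cap W:U(x,S_e)\le K\}$. Test \eqref{eq.cap} for the set $(A\cup S_e)\cap Q$ with the measure $\nu+(2K)^{-1}\one_{S_e^*}$. This gives
\[
\Delta_e\ge\frac1K\sum_{x\in S_e^*}\big(1-G\nu(x)\big)-\frac1{4K^2}\sum_{x,y\in S_e^*}G(x,y)\ge\frac{|S_e^*|}{2K}-\frac{|S_e^*|}{4K}=\frac{|S_e^*|}{4K}.
\]
If $S_e^*$ is nonempty, then $|S_e|\le Kn^4$ by the definition of $U$. Hence $\min\{\Delta_e,n^4\}\ge|S_e^*|/(4K)$, and it suffices to show that $\sum_e\E|S_e^*|\gtrsim n^d$.

For $x\in W$, let $S^x$ be the cluster of $x$ in $\Lambda\setminus A$. For $S\subset\Lambda\setminus A$, let $\beta(S)$ be the number of edges from $A\cap\Lambda$ to $S$. We have $x\in S_e$ exactly when $e$ goes from $A$ to $S^x$, and in that case $S_e=S^x$. Thus
\begin{equation}\label{eq.count}
\sum_e|S_e^*|=\sum_{x\in W}\beta(S^x)\one_{U(x,S^x)\le K}.
\end{equation}

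\smallskip
\textit{Step 2: removing the obstacle.} Extend the configuration on $\Lambda\setminus A$ to a critical percolation on all of $\Lambda$, and let $\cC_x\supset S^x$ be the cluster of $x$ in it. We claim that
\begin{equation}\label{eq.lastexit}
\E[\nu'(\cC_x)\mid S^x]\lesssim\beta(S^x).
\end{equation}
Condition on $S^x=S$, an event determined by edges with an endpoint in $S$. Suppose that $z\in A\cap\cC_x$, and take an open path in $\Lambda$ from $x$ to $z$. Let $b$ be its last vertex in $S$, and let $a$ be the next vertex. Then $a\in A$, since otherwise $a$ would belong to $S$. Moreover, $a$ is joined to $z$ by an open path avoiding $S$, and this event is independent of the conditioning. Summing over the $\beta(S)$ possible edges $(a,b)$,
\[
\E[\nu'(\cC_x)\mid S^x=S]\le\sum_{(a,b)}\sum_z\tau(a,z)\nu'(z)\lesssim\sum_{(a,b)}G\nu'(a)\le\beta(S).
\]
This proves \eqref{eq.lastexit}.

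Now use \eqref{eq.lastexit}, the inequality $U(x,S^x)\le U(x,\cC_x)$, and Lemma~\ref{lem.sparse}, in that order:
\[
\E\big[\beta(S^x)\one_{U(x,S^x)\le K}\big]\gtrsim\E\big[\nu'(\cC_x)\one_{U(x,\cC_x)\le K}\big]\gtrsim n^{2-d}\Capa(A\cap Q')\ge\delta.
\]
Since $|W|\ge n^d/2$, the expectation of \eqref{eq.count} is at least of order $n^d$.
\end{proof}

\section{Lower bound II: Renormalization and surface tension}\label{sec.renorm}

\subsection{The exploration process}
Put $\lambda=10/c_1$, and let $M$ be the number of oriented edges of $\Lambda_0$. Let $\omega_c$ be a critical percolation. Independently, give each site $u$ a list of independent uniform oriented edges of $\Lambda_u$, whose length $J_u$ is Poisson with mean $\lambda n^{-2}M$. Let $\tilde\omega$ be the union of $\omega_c$ and all the listed edges.

Each oriented edge of $\Lambda_u$ occurs in the list of $u$ an independent Poisson number of times, with mean $\lambda n^{-2}$. Each edge lies in at most $9^d$ of the boxes $\Lambda_u$. The edges of $\tilde\omega$ are therefore independent, and
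\begin{equation}\label{eq.dom}
\tilde\omega\text{ is dominated by $p$-percolation whenever }p-p_c\ge2\cdot9^d\lambda n^{-2}.
\end{equation}

\begin{definition}[Exploration]
Fix an enumerated set $\mathcal V$ of sites and an initial set $A=A_0$. As long as $\mathcal V$ contains an untried site that is not full and has a full neighbour in $\mathcal V$, \emph{try} the first such site $u$. To do so, take the edges $e$ of its list in turn, and replace $A$ by $A\cup S_e$, where $S_e$ is computed in $\Lambda_u$ from $\omega_c$ and the current set $A$. The site $u$ \emph{fails} if it is still not full at the end of its list.
\end{definition}

The following properties are immediate.
\begin{enumerate}
\item[(a)] Every vertex added to $A$ is joined to $A_0$ by an $\tilde\omega$-open path in $\bigcup_{u\in\mathcal V}\Lambda_u$.
\item[(b)] Every edge of $\omega_c$ examined so far has an endpoint in $A$. Given the past, $\omega_c$ is thus a critical percolation on the complement of $A$.
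\item[(c)] Full sites stay full. If the exploration stops, then every site of $\mathcal V$ with a full neighbour in $\mathcal V$ is full or has failed.
\end{enumerate}

\begin{lemma}\label{lem.fail}
For every finite $F\subset\mathcal V$, the probability that all sites of $F$ fail is at most $\rho^{|F|}$, where $\rho=\exp(-4n^{d-6})$.
\end{lemma}

\begin{proof}
Each site is tried at most once, so it suffices to show that a trial fails with probability at most $\rho$, given the past. Condition on the past and on $J_u$. Let $Z_j$ be the value of
\[
\exp\big(-\Capa(A\cap Q_u)/n^4\big)\,\one_{u\text{ is not full}}
\]
after $j$ edges of the list. The next edge is uniform, and $e^{-t}\le1-\frac12\min\{t,1\}$ for $t\ge0$. So (b) and Proposition~\ref{prop.growth} give
\[
\E Z_{j+1}\le\Big(1-\frac{c_1n^{d-4}}{2M}\Big)\E Z_j.
\]
Since $Z_0\le1$, averaging over the Poisson variable $J_u$ yields
\[
\E Z_{J_u}\le\exp\big(-\tfrac12c_1\lambda n^{d-6}\big)=\exp(-5n^{d-6}).
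\]
If $u$ fails, then $Z_{J_u}\ge\exp(-\delta n^{d-6})\ge\exp(-n^{d-6})$. Markov's inequality concludes.
\end{proof}

\subsection{The Peierls argument}
A \emph{$*$-path} in $\Z^2$ is a self-avoiding path that may also take diagonal steps.

\begin{proof}[Proof of Theorem~\ref{thm.tension}]
Take the smallest $n$ allowed by \eqref{eq.dom}, so that $n\asymp(p-p_c)^{-1/2}$, and suppose that $L\ge20n$. Put $k=\lceil h/n\rceil$ and $m=\lfloor L/n\rfloor-8$. Then $m\ge L/(2n)$ and $k+2\le m+11\le2^m$. Run the exploration with
\[
\mathcal V=\{-1,\dots,k\}\times\{5,\dots,m+4\}^{d-1},\qquad A_0=\{x_1\le0\}\cap\big(\Z\times\{1,\dots,L\}^{d-1}\big).
\]
All the boxes $\Lambda_u$ with $u\in\mathcal V$ lie in the column $\Z\times\{1,\dots,L\}^{d-1}$. The sites with $u_1=-1$ are full from the start, by \eqref{eq.delta}.

Suppose that $R_{h,L}$ has no crossing in $\tilde\omega$. By (a), no site with $u_1=k$ is full at the end. By (c), every nearest-neighbour path in $\mathcal V$ from $\{u_1=-1\}$ to $\{u_1=k\}$ then contains a failed site.

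Fixing $u_3,\dots,u_d$ splits $\mathcal V$ into $m^{d-2}$ disjoint rectangles. By planar duality, each contains a $*$-path of $m$ failed sites starting on its side $\{u_2=5\}$. There are at most $(k+2)8^m\le16^m$ choices for this path in each rectangle. By Lemma~\ref{lem.fail} and $16\le e^3$, the probability that there is no crossing is at most
\[
(16\rho)^{m^{d-1}}\le\exp(-n^{d-6}m^{d-1})\le\exp(-2^{1-d}n^{-5}L^{d-1}).\qedhere
\]
\end{proof}

\section{Lower bound III: From surface tension to conductance}\label{sec.flow}

\begin{prop}\label{prop.lower}
For $p\in(p_c,1]$ we have $\ab(p)\gtrsim(p-p_c)^3$.
\end{prop}

\begin{proof}
Since $\ab$ is nondecreasing, we may assume that $\eps=p-p_c\le\frac12\min\{p_c,1-p_c\}$. Let $h$ be large, let $L=h^3$, and work in the taller box
\[
R^+=\{-h,\dots,2h\}\times\{1,\dots,L\}^{d-1}\supset R.
\]
Write $\omega=\omega_-\cup\eta$, where $\omega_-$ and $\eta$ are independent percolations with parameters $r=p_c-\eps$ and $s=2\eps/(1-r)$.

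Call the clusters of $\omega_-$ in $R^+$ \emph{islands}. An island is a \emph{source} if it meets the bottom of $R^+$, a \emph{sink} if it meets the top, and \emph{inner} otherwise. Let $\mathcal D$ be the event that every island has $\ell^\infty$-diameter at most $h/2$. By \eqref{eq.sub}, $\P(\mathcal D)\to1$. On $\mathcal D$, the sources lie below $R$ and the sinks lie above it.

\smallskip
\textit{Step 1: many paths of islands.} Let $\Gamma$ be the multigraph whose vertices are the islands and whose edges are the edges of $\eta$ joining distinct islands. Let $N$ be the least number of edges of $\Gamma$ that separate the sources from the sinks, with $N=\infty$ if some island is both.

Delete each edge of $\eta$ independently with probability $1/4$. This turns $\omega$ into a percolation with parameter $r+\frac34(1-r)s=p_c+\eps/2$. With conditional probability at least $4^{-N}$, it leaves no crossing of $R^+$. Theorem~\ref{thm.tension} therefore gives
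\[
4^{-j}\,\P(N\le j)\le\exp(-c\eps^{5/2}L^{d-1})\qquad\text{for all }j\ge0.
\]
Taking $j=\frac c2\eps^{5/2}L^{d-1}$ shows that $\P(N\le j)\to0$. Hence, for large $h$,
\begin{equation}\label{eq.N}
\E[N\one_{\mathcal D}]\gtrsim\eps^{5/2}L^{d-1}.
\end{equation}

\smallskip
\textit{Step 2: routing inside the islands.} Assume that $\mathcal D$ occurs. By Menger's theorem, $\Gamma$ contains $N$ edge-disjoint paths from sources to sinks. Choose them with minimal total length, and let $F$ be the set of their edges, oriented along the paths. By minimality, all islands of a path other than its first and last are inner. Also $F$ has no directed cycle: after deleting one, we could still extract $N$ paths from the remaining edges.

Consider an inner island visited by $k\ge1$ paths. Let $x^1,\dots,x^k$ be the vertices at which the paths enter it, and let $y^1,\dots,y^k$ be those at which they leave. For each pair $(i,j)$, fix a self-avoiding $\omega_-$-open path $\gamma_{ij}$ in the island from $x^i$ to $y^j$. For an edge $e$ of $\omega_-$ in this island, put
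\[
w(e)=\#\{(i,j):e\in\gamma_{ij}\}\le k^2.
\]
Put $w(e)=1$ for $e\in F$, and $w(e)=0$ for all remaining edges. Since $w(e)/k\le\sqrt{w(e)}$ in the island, every function $v$ satisfies
\begin{equation}\label{eq.route}
\sum_jv(y^j)-\sum_iv(x^i)=\frac1k\sum_{i,j}\big(v(y^j)-v(x^i)\big)\le\sum_{e\text{ in the island}}\sqrt{w(e)}\,|\nabla v(e)|.
\end{equation}

Take for $v$ a minimiser for $\Ceff$, extended by $0$ below $R$ and by $1$ above $R$. Then $v$ vanishes on the sources and equals $1$ on the sinks, and its gradient vanishes on edges not contained in $R$. Add up the increments of $v$ along the $N$ paths, and use \eqref{eq.route} in each inner island. As $w$ is supported on open edges, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.CS}
N\le\sum_{e\subset R}\sqrt{w(e)}\,|\nabla v(e)|\le\Ceff^{1/2}\Big(\sum_{e\subset R}w(e)\Big)^{1/2}.
\end{equation}

\smallskip
\textit{Step 3: the congestion.} Let $t=\lfloor h/3\rfloor$. Say that a vertex has an \emph{arm} if it is connected in $\omega$ to distance $t$, an event of probability $\pi_t$. Fix an edge $e\subset R$, and keep assuming $\mathcal D$. If $e\in F$, then its endpoints have disjoint arms.

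Suppose instead that $e\in\gamma_{ij}$, traversed from $z$ to $z'$. Let $(a,x)$ be the $i$-th edge of $F$ entering the island, and let $(y,b)$ be the $j$-th edge leaving it. Follow the path containing $(a,x)$ back to a source, and the path containing $(y,b)$ forward to a sink. Because $F$ has no directed cycle, the islands met in this way are all distinct. So there is a self-avoiding crossing of $R^+$ that passes successively through $(a,x)$, $\gamma_{ij}$ and $(y,b)$.

On $\mathcal D$, both $a$ and $b$ are at distance at least $h/2-1\ge t$ from the top and bottom of $R^+$. The following six events therefore occur on disjoint sets of edges:
\begin{gather*}
a\text{ has an arm},\qquad\{a,x\}\in\eta,\qquad x\lr z\text{ in }\omega_-,\\
z'\lr y\text{ in }\omega_-,\qquad\{y,b\}\in\eta,\qquad b\text{ has an arm}.
\end{gather*}
They are increasing in the pair $(\omega_-,\eta)$, whose law is a product measure, so the BK inequality applies. Distinct pairs $(i,j)$ give distinct pairs of edges $(a,x),(y,b)$. Summing over these edges and over the two orientations of $e$,
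\[
\E[w(e)\one_{\mathcal D}]\le\pi_t^2+2\big(2d\,s\,\chi(r)\,\pi_t\big)^2\lesssim\pi_t^2,
\]
because $s\lesssim\eps$ and $\chi(r)\lesssim1/\eps$.

\smallskip
\textit{Step 4: conclusion.} Multiply \eqref{eq.CS} by $\one_{\mathcal D}$, take expectations, and apply the Cauchy--Schwarz inequality once more. With \eqref{eq.N} and Step 3, this yields
\[
\eps^5L^{2d-2}\lesssim\E_p[\Ceff]\cdot hL^{d-1}\pi_t^2.
\]
Letting $h\to\infty$ and using Lemma~\ref{lem.homog} and \eqref{eq.theta}, we obtain $\ab(p)\gtrsim\eps^5/\theta(p)^2\gtrsim\eps^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Propositions~\ref{prop.upper} and~\ref{prop.lower} give $\ab(p)\asymp(p-p_c)^3$ on $(p_c,1]$. By \eqref{eq.einstein} and \eqref{eq.theta}, $\sigma^2(p)=2\ab(p)/\theta(p)\asymp(p-p_c)^2$.
\end{proof}

\section{Intrinsic distances and slab thresholds}

This section proves Theorem~\ref{thm.other}. It is not needed for Theorem~\ref{thm.main}.

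\subsection{Intrinsic distances}
By Garet and Marchand \cite[Theorem 1.2]{GaM}, for each $p>p_c$ there is a norm $\mu_p$, invariant under the symmetries of the lattice, such that
\begin{equation}\label{eq.GM}
\P_p\big(0\lr x,\ d_\omega(0,x)/\mu_p(x)\notin(\tfrac12,2)\big)\text{ decays exponentially in }|x|.
\end{equation}
The time constant is $\mu(p)=\mu_p(e_1)$. Symmetry and convexity give $\mu_p(x)\ge\mu(p)|x_1|$, so Lemma~\ref{lem.backbone} applies with $\ell=\mu(p)/2$. By Proposition~\ref{prop.lower},
\[
\mu(p)^2\le4d\,\theta(p)^2/\ab(p)\lesssim1/\eps.
\]
Conversely, $\P_p(0\lr ke_1)\ge\theta(p)^2$ by the Harris inequality and uniqueness of the infinite cluster. So \eqref{eq.GM} shows that $d_\omega(0,ke_1)\le2\mu(p)k$ with probability bounded away from zero as $k\to\infty$. This forces $2\mu(p)\ge1$. When $\eps\le p_c/2$ it also forces $2\mu(p)\ge c_0\eps^{-1/2}$, by Lemma~\ref{lem.distance}.

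\subsection{Slab thresholds}
For the upper bound we may assume that $k\ge8$. Run the exploration with $n=\lfloor k/8\rfloor$, $\mathcal V=\Z^2\times\{0\}^{d-2}$ and $A_0=Q_0$. If it stops, then by (c) a $*$-circuit of failed sites surrounds the origin. By Lemma~\ref{lem.fail}, this has probability at most $\sum_{j\ge4}j(8\rho)^j<1$. If it does not stop, then $A$ grows to an infinite set, and by (a) there is an infinite cluster of $\tilde\omega$ in $\Z^2\times[-4n,4n]^{d-2}$. By \eqref{eq.dom}, this slab has threshold at most $p_c+Ck^{-2}$. The middle inequality of the theorem holds by inclusion of the slabs.

For the lower bound, let $\mathbb S=\Z^{d-1}\times\{0,\dots,k\}$ and $r=p_c-\eps$, with $\eps\in(0,p_c)$ to be chosen. By \eqref{eq.sub},
\[
\sup_x\sum_{y\in\mathbb S}\P_r(x\lr y)\le\kappa:=Ck\eps^{-1/2}.
\]
Add to $r$-percolation an independent percolation with parameter $s=1/(4d\kappa)$. Cutting a self-avoiding path at its added edges and applying the BK inequality shows that clusters in $\mathbb S$ have expected size at most $\sum_{j\ge0}\kappa(2ds\kappa)^j<\infty$. Hence
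\[
p_c(\mathbb S)\ge r+(1-r)s\ge p_c-\eps+c_2\sqrt\eps/k
\]
for some $c_2\in(0,p_c)$. The choice $\sqrt\eps=c_2/(2k)$ gives $p_c(\mathbb S)-p_c\ge c_2^2/(4k^2)$. This completes the proof of Theorem~\ref{thm.other}.\qed

\end{document}
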